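\documentclass[a4paper,DIV=12]{scrartcl}
\setkomafont{disposition}{\normalfont\bfseries}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\FO}{\textnormal{FO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\Si}{\mathbf{Si}}
\newcommand{\Piv}{\mathbf{Pi}}
\newcommand{\alp}{\mathsf{alph}}
\newcommand{\Sat}[1]{\mathsf{Sat}_{#1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\XX}{\textnormal{XX}}
\newcommand{\YY}{\textnormal{YY}}
\newcommand{\XY}{\textnormal{XY}}
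\newcommand{\YX}{\textnormal{YX}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Req}{\mathrel{\mathcal{R}}}
\newcommand{\Leq}{\mathrel{\mathcal{L}}}
\newcommand{\Jeq}{\mathrel{\mathcal{J}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\im}[1]{\langle #1\rangle}

\title{Conelikes and Shortest Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separation and covering for a variety of regular languages reduce to computing pointlikes or, in the ordered case, conelikes. Henriksson and Kufleitner described these for every level of the Trotter-Weil hierarchy and of the $\FO^2$ quantifier alternation hierarchy, and they gave separators defined by ranker comparisons. We give a simpler proof of their theorem, including the half levels and the separators. We factor a word into as few letters and long words as possible. Minimality then supplies rankers which carry the factorization over to all related words. The proof needs neither Ramsey's Theorem nor a relativization of ranker comparisons to factors. It also lowers the ranker depth of the separators from doubly to singly exponential in the size of the monoid.
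\end{abstract}

\section{Introduction}

Three decision problems are commonly used to test how well a class of regular languages is understood. \emph{Membership} asks whether a language belongs to the class. \emph{Separation} asks whether some member of the class contains one given language and avoids another. \emph{Covering}~\cite{PZ18} extends separation to finitely many languages. Almeida showed that the algebraic form of such questions is the computation of pointlike sets~\cite{Alm99}. For classes which are not closed under complement, one computes conelikes instead~\cite{HK21}.

We are concerned with two hierarchies inside $\DA$, the variety corresponding to two-variable first-order logic: the Trotter-Weil hierarchy and the quantifier alternation hierarchy. All their levels have decidable membership~\cite{KW12a,KS17,FKL17}, and all can be described by rankers~\cite{STV01,WI09,KW12b,Lau14}. For the low levels $\vR$ and $\vJ$, Almeida, Costa and Zeitoun described the pointlikes by closure rules~\cite{ACZ08}. Henriksson and Kufleitner~\cite[Theorem~2]{HK21} gave such rules for all levels. They also gave \emph{separators}, that is, explicit monoids of ranker comparisons which already determine the pointlikes or conelikes. Place independently solved covering for the corners of the Trotter-Weil hierarchy and for the full alternation levels, as part of a theory of restricted polynomial closures~\cite{Pla22}. That theory concerns classes closed under complement, so it does not include the half levels.

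This article reproves the whole theorem of Henriksson and Kufleitner. Its difficult direction states that every conelike of the separator is generated by the rules. We simplify this direction in three ways.
\begin{itemize}
\item The original proof studies how the maximal long factors of a word overlap, and bounds the depth of their endpoints by a further induction. We take a \emph{shortest} factorization into letters and long words. Its factors are disjoint, and each is reached from its neighbour by one ranker step. The same factorization serves for $\vJ$ and for the higher levels.
\item The original proof shows that ranker comparisons are inherited by factors. We evaluate all rankers of the induction on the full words. Passing to a factor then amounts to an inclusion between two sets of rankers.
\item Idempotents come from the pigeonhole principle for prefix products. This standard device replaces Ramsey's Theorem and gives the smaller depth.
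\end{itemize}
Factorizations in which no neighbours can be merged are familiar from the variety $\vJ$. They appear in Almeida's normal form~\cite{Alm91} and in the templates of Place, van Rooijen and Zeitoun~\cite{PRZ13}. Our observation is that they suffice for the higher levels. From~\cite{HK21} we keep the overall plan, the idea of enclosing the overlap of two long factors between a $\Y$-ranker and an $\X$-ranker, and the induction for the corners (Lemma~\ref{lem:corner}). Sections~\ref{sec:rankers}, \ref{sec:base} and~\ref{sec:easy} also follow their arguments, with some shortcuts. No result of~\cite{HK21} is assumed.

Sections~\ref{sec:prelim} and~\ref{sec:cones} collect the background. Section~\ref{sec:rankers} shows that the ranker monoids lie in the right varieties, and Section~\ref{sec:sat} states the theorem. Section~\ref{sec:base} settles the lowest half levels and Section~\ref{sec:easy} proves the easy direction. The factorization is constructed in Section~\ref{sec:fact} and applied in Section~\ref{sec:hard}.

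\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Monoids}

Let $A$ be a finite nonempty alphabet. For a word $v$, we write $\alp(v)$ for its set of letters and $\overline v$ for its reversal. For $0\le i<j\le|v|+1$, the factor strictly between the positions $i$ and $j$ is $v(i,j)$. Subwords are scattered.

A word with alphabet $B$ is \emph{$t$-long} if it is a product of $t$ words with alphabet $B$. If $B\neq\emptyset$, we can repeatedly cut off the shortest prefix with alphabet $B$, until the remainder misses some $b\in B$. The pieces cut off are the \emph{arches}~\cite{Heb91}. \emph{Co-arches} are cut off from the right. If the arches end in $a_1,\dots,a_s$, then $a_1\cdots a_sb$ is not a subword. Hence the following are equivalent: being $t$-long, having at least $t$ arches, and having all of $B^t$ as subwords.

We use Green's relations $\mathcal R,\mathcal L,\mathcal J$ and write $s^\omega$ for the idempotent power of an element $s$ of a finite monoid. Subsets of a monoid are multiplied elementwise.

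\begin{lemma}\label{lem:pigeon}
Let $s_1,\dots,s_t$ lie in a monoid with at most $t$ elements. There are $0\le i<j\le t$ with $s_1\cdots s_i=s_1\cdots s_i\,(s_{i+1}\cdots s_j)^\omega$.
\end{lemma}
\begin{proof}
Two of the $t+1$ prefix products coincide.
\end{proof}

\subsection{Varieties Inside $\DA$}

Let $N$ be a finite monoid and $s,t\in N$. Put $s\sim_\vK t$ if $es=et$ for every idempotent $e$ such that $es\Jeq e$ or $et\Jeq e$. The relation $\sim_\vD$ is its left-right dual. If $N$ is ordered, put $s\preceq_{\vK\vD}t$ if, for all $x,y\in N$,
\begin{enumerate}[(i)]
\item $x\Req xty$ implies $x\Req xsy$,
\item $xty\Leq y$ implies $xsy\Leq y$,
\item $x\Req xt$ and $ty\Leq y$ together imply $xsy\le xty$.
\end{enumerate}
Let $\vR_1=\vL_1=\vJ_1$ consist of the commutative idempotent monoids, and let $\Si_1$ consist of the ordered monoids satisfying $1\le z$. The higher levels are given by
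\begin{gather*}
N\in\vR_{m+1}\iff N/{\sim_\vK}\in\vL_m,\qquad N\in\vL_{m+1}\iff N/{\sim_\vD}\in\vR_m,\\
N\in\Si_{m+1}\iff N/{\preceq_{\vK\vD}}\in\Si_m.
\end{gather*}
Reversing the orders in $\Si_m$ gives $\Piv_m$. We rely on the following known facts, which are also background in~\cite{HK21}.
\begin{enumerate}[(F1)]
\item The relations $\sim_\vK,\sim_\vD$ are congruences and $\preceq_{\vK\vD}$ is a stable preorder. The classes above are varieties, respectively positive varieties, inside $\DA$~\cite{KW12a,HK20}.
\item If $\nu:A^*\to N\in\DA$ is a morphism, $\nu(e)$ is idempotent and $\alp(u)\subseteq\alp(e)$, then $\nu(eue)=\nu(e)$~\cite{DGK08}.
\item We have $\vR_2\cap\vL_2=\vJ$ and $\vR_m\vee\vL_m\subseteq\vR_{m+1}\cap\vL_{m+1}$~\cite{KW12b}. Once their order is forgotten, the monoids of $\Si_m$ and $\Piv_m$ also lie in $\vR_{m+1}\cap\vL_{m+1}$.
\end{enumerate}
The last statement holds because $\Si_m$ corresponds to the fragment $\Sigma^2_m$~\cite{FKL17,HK20}, whose Boolean closure $\FO^2_m$ corresponds to $\vR_{m+1}\cap\vL_{m+1}$~\cite{KW12a}. We make no other use of logic.

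\section{Conelikes and Preorders}\label{sec:cones}

Fix a surjective morphism $\mu:A^*\to M$ onto a finite monoid. A \emph{relational morphism} $\tau:M\to N$ assigns nonempty sets $\tau(s)\subseteq N$ such that $1\in\tau(1)$ and $\tau(s)\tau(t)\subseteq\tau(st)$. A set $S\subseteq M$ is \emph{pointlike} for $\tau$ if the sets $\tau(t)$ with $t\in S$ have a common element. For ordered $N$, a pair $(s,S)$ is \emph{conelike} for $\tau$ if there is $x\in\tau(s)$ such that every $\tau(t)$ with $t\in S$ contains an element $y\geq x$. The pointlikes or conelikes of a variety $\V$ are those common to all $\tau$ with $N\in\V$.

It is convenient to work with words. A \emph{$\V$-preorder} is a stable preorder $\preceq$ on $A^*$ with $A^*/{\preceq}\in\V$. For unordered $\V$ we require it to be a congruence and speak of a \emph{$\V$-congruence}. Intersections of two $\V$-preorders are $\V$-preorders, and so are coarser stable preorders (coarser congruences, for unordered $\V$). The \emph{cone} of $u$ is $\up u=\{v\mid u\preceq v\}$. We call $(s,S)$ \emph{$\preceq$-conelike} if
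\[
s=\mu(u)\quad\text{and}\quad S\subseteq\mu(\up u)\qquad\text{for some word }u.
\]
These pairs are the conelikes of the natural relational morphism $M\to A^*/{\preceq}$. For a congruence, its pointlikes are the subsets of the images of single classes.

\begin{lemma}\label{lem:words}
A pair is $\V$-conelike if and only if it is $\preceq$-conelike for every $\V$-preorder $\preceq$. The same holds for pointlikes.
\end{lemma}
\begin{proof}
Necessity is clear. Given $\tau:M\to N\in\V$, choose a morphism $\nu$ with $\nu(a)\in\tau(\mu(a))$ for all $a\in A$. Then $\nu(v)\in\tau(\mu(v))$ for all words $v$. So if $u$ is a witness for the $\V$-preorder induced by $\nu$, then $\nu(u)$ is a witness for $\tau$.
\end{proof}

A monoid $A^*/{\preceq}$ is a \emph{separator} for $\V$ if it lies in $\V$ and the $\preceq$-conelikes are exactly the $\V$-conelikes. We write all common arguments for pairs $(s,S)$. For unordered varieties, erase the first components and read ``pointlike'' for ``conelike''.

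A preorder is \emph{alphabetic} if related words have the same alphabet. Given a congruence $\equiv$, a word $e$ is \emph{idempotent} if $ee\equiv e$. Green's relations between words refer to $A^*/{\equiv}$, and $\equiv_\vK,\equiv_\vD$ denote $\sim_\vK,\sim_\vD$ pulled back to $A^*$.

\begin{lemma}\label{lem:da}
Let $\equiv$ be a $\DA$-congruence of index $t$.
\begin{enumerate}[(a)]
\item Let $e$ be idempotent and $\alp(u)\subseteq\alp(e)$. Then $u\equiv_\vK v$ implies $eu\equiv ev$, and $u\equiv_\vD v$ implies $ue\equiv ve$.
\item If $\equiv$ is alphabetic, then so are $\equiv_\vK$ and $\equiv_\vD$.
\item Every $t$-long word is idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F2) we have $eu\Jeq e\Jeq ue$, which gives (a). For (b), apply (a) to an idempotent power $e$ of $u$. This gives $\alp(v)\subseteq\alp(u)$, and we may exchange $u$ and $v$. By Lemma~\ref{lem:pigeon}, a $t$-long word is equivalent to some $xey$ with $e$ idempotent and $\alp(xy)\subseteq\alp(e)$. Then $xeyxey\equiv xey$ by (F2).
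\end{proof}

\section{Monoids of Ranker Comparisons}\label{sec:rankers}

A \emph{ranker} is a nonempty sequence of steps $\X_a$ (go to the next $a$) and $\Y_a$ (go to the previous $a$). On a word $v$, it starts at $0$ if its first step is an $\X$-step, and at $|v|+1$ otherwise. It ends at a position $r(v)$, or it is undefined because some step fails. For $w=a_1\cdots a_t$, let $\X_w=\X_{a_1}\cdots\X_{a_t}$ and $\Y_w=\Y_{a_1}\cdots\Y_{a_t}$. Such rankers are called \emph{straight}.

Let $R^X_m$ consist of the rankers matching the alternating pattern $\X^*\Y^*\X^*\cdots$ with $m$ stars, and define $R^Y_m$ dually. Any star may be matched by the empty sequence. Of these two sets, we call $P_m$ the one whose pattern \emph{ends} with $\Y^*$, and $Q_m$ the one whose pattern ends with $\X^*$.

\begin{definition}
For a set $\mathscr C$ of pairs of rankers, $u\le^{\mathscr C}v$ means the following. Every ranker occurring in $\mathscr C$ is defined on both words or on neither, and all defined pairs $(r,s)\in\mathscr C$ satisfy
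\[
r(u)\le s(u)\Rightarrow r(v)\le s(v)\qquad\text{and}\qquad r(u)<s(u)\Rightarrow r(v)<s(v).
\]
For $n\ge1$, the pairs of rankers of length at most $n$ in $R^X_m\times R^X_m$ give $\le^{\XX}_{m,n}$. The preorders $\le^{\YY}_{m,n}$, $\le^{\XY}_{m,n}$ and $\le^{\YX}_{m,n}$ are defined in the same way, with one exception: $u\le^{\XY}_{1,n}v$ and $v\le^{\YX}_{1,n}u$ both mean that every subword of $u$ of length at most $2n$ is a subword of $v$. A union in the superscript denotes the intersection of the two preorders.
\end{definition}

Swapping the components of $\mathscr C$ reverses the preorder. So $\le^{\XX}_{m,n}$ and $\le^{\YY}_{m,n}$ are equivalences, and $\le^{\YX}_{m,n}$ is the converse of $\le^{\XY}_{m,n}$. The \emph{ranker preorder} of depth $n$ for $\V$ is given by the following table. We denote its quotient by $N_{\V,n}$.
\[
\begin{array}{ll@{\qquad\quad}ll}
\V\ (m\ge2)&\text{preorder}&\V\ (m\ge1)&\text{preorder}\\\hline
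\vR_m&\le^{\XX}_{m-1,n}&\Si_m&\le^{\XY}_{m,n}\ (m\text{ odd}),\ \le^{\YX}_{m,n}\ (m\text{ even})\\[2pt]
\vL_m&\le^{\YY}_{m-1,n}&\Piv_m&\le^{\YX}_{m,n}\ (m\text{ odd}),\ \le^{\XY}_{m,n}\ (m\text{ even})\\[2pt]
\vR_m\vee\vL_m&\le^{\XX\cup\YY}_{m-1,n}&\vR_{m+1}\cap\vL_{m+1}&\le^{\XY\cup\YX}_{m,n}
\end{array}
\]
We write $\preceq_{m,n}$ for the ranker preorder of $\Si_m$. For $m\ge2$ it is defined by $Q_m\times P_m$, whatever the parity of $m$. All ranker preorders except those of $\Si_1$ and $\Piv_1$ are alphabetic.

\begin{lemma}\label{lem:context}
All ranker preorders are stable. Moreover, let $x$ and $y$ be $n$-long words whose alphabets both contain $\alp(uv)$.
\begin{enumerate}[(a)]
\item If $\alp(u)=\alp(v)$ and, in case $m\ge2$, also $u\le^{\YY}_{m-1,n}v$, then $xu\le^{\XX}_{m,n}xv$.
\item If $m\ge3$ and $u\preceq_{m-1,n}v$, or if $m=2$ and $u=\varepsilon$, then $xuy\preceq_{m,n}xvy$.
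\end{enumerate}
\end{lemma}
\begin{proof}
At first, let $x,y$ be arbitrary and $\alp(u)=\alp(v)$. Run a ranker $r$ on $xuy$ and $xvy$ simultaneously, identifying the positions outside the middle factors. A step from a common outer position fails on both words, leads to a common outer position, or enters both middle factors. After entering, the runs follow a factor of $r$ evaluated on $u$ and on $v$. If this factor becomes undefined on $u$ and $v$ at the same step, the runs fail together or leave to a common outer position.

Now suppose that $r=r_0r_1$, that no step of $r_0$ enters the middle, and that each nonempty factor of $r_1$ is defined on both or neither of $u,v$. Then $r$ is undefined on both words, or ends at a common outer position, or ends inside the middle factors at $r'(u)$ and $r'(v)$ for some suffix $r'$ of $r_1$. The order of two such rankers $r,s$ can differ between the words only if both end inside. In that case it is the order of $r',s'$ on $u$ and on $v$.

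Taking $r_0$ empty proves stability, because $R^X_m$ and $R^Y_m$ are closed under nonempty factors. (The subword preorders are clearly stable.)

Now let $x,y$ be as in the statement. A ranker $\X_w$ with $|w|\le n$ never enters the middle. Indeed, it stays in $x$ while it reads letters of $\alp(x)$, and the first other letter fails or takes it past the middle. The dual holds for $\Y_w$. So we can take for $r_0$ the part of $r$ matched by the first star. Deleting the first star turns $R^X_m,P_m,Q_m$ into $R^Y_{m-1},P_{m-1},Q_{m-1}$, and leaves nothing if $m=1$. This proves (a), with empty right context, and (b) for $m\ge3$.

Let $m=2$ and $u=\varepsilon$. Straight rankers of length at most $n$ behave identically on $xy$ and $xvy$. For nonempty $w,z$, the ranker $\Y_w\X_z$ is defined exactly if $\Y_w$ and $\Y_{\overline z}$ are defined and $\Y_w<\Y_{\overline z}$, and dually. Hence the same rankers of $P_2\cup Q_2$ of length at most $n$ are defined on both words. Inserting $v$ gives the steps of $\X_z$ more targets, so it can only move $\Y_w\X_z\in Q_2$ to the left. Dually, it can only move a ranker of $P_2$ to the right. This proves (b).
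\end{proof}

\begin{proposition}\label{prp:member}
For every variety $\V$ in the table, $N_{\V,n}\in\V$.
\end{proposition}
\begin{proof}
Let $\equiv$ be $\le^{\XX}_{m,n}$, and let $u,v$ satisfy the hypothesis of Lemma~\ref{lem:context}(a). If $e$ is idempotent and $eu\Jeq e$ or $ev\Jeq e$, then $\alp(uv)\subseteq\alp(e)$ since $\equiv$ is alphabetic. The lemma with $x=e^n$ gives $eu\equiv ev$. Thus $u\equiv_\vK v$. So $\equiv_\vK$ is an $\vL_m$-congruence, directly for $m=1$ and by induction otherwise, and $\equiv$ is an $\vR_{m+1}$-congruence. The case of $\vL_{m+1}$ is dual, and the joins follow.

The case of $\Si_1$ is clear. For $m\ge2$, let $\equiv$ be the symmetric part of $\preceq_{m,n}$. It is coarser than $\le^{\XX}_{m+1,n}$ and hence a $\DA$-congruence. By induction, it suffices to show $u\preceq_{\vK\vD}v$ in $N_{\Si_m,n}$ for all $u,v$ as in Lemma~\ref{lem:context}(b). Note that $\alp(u)\subseteq\alp(v)$. For (i), suppose $x\equiv xvyz$, and let $e$ be an idempotent power of $vyz$. Then $xuye\equiv xeuye\equiv xe\equiv x$ by (F2). Condition (ii) is dual. For (iii), suppose $x\equiv xvz$ and $y\equiv z'vy$. Then the lemma gives
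\[
xuy\equiv x(vz)^n\,u\,(z'v)^ny\preceq_{m,n}x(vz)^n\,v\,(z'v)^ny\equiv xvy.
\]
Reversing the order gives the claim for $\Piv_m$. Forgetting it gives the claim for $\vR_{m+1}\cap\vL_{m+1}$ by (F3).
\end{proof}

\section{Saturations and the Main Theorem}\label{sec:sat}

Except when dealing with $\Si_1$ and $\Piv_1$, we assume that $M$ has a \emph{content morphism}. This is a morphism $\alpha$ from $M$ to $J_A=(2^A,\cup)$ with $\alpha\circ\mu=\alp$. If $\alpha$ is constant on a nonempty set $S$, its value $\alpha(S)$ is the \emph{content} of $S$.

A family of subsets of $M$ is \emph{closed} if it contains all singletons and is closed under products and subsets. A family of pairs $(s,S)$ is \emph{closed} if it contains all $(s,\{s\})$ and is closed under componentwise products and under shrinking $S$. We now recall the saturations of~\cite{HK21}, where those consisting of pairs are called $\mathsf{ConeSat}$. The sets in the rules are taken to be nonempty, since empty ones add nothing.

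\begin{definition}
The family $\Sat{\vJ_1}=\Sat{\vR_1}=\Sat{\vL_1}$ consists of the sets on which $\alpha$ is constant. For $m\ge2$, $\Sat{\vR_m}$ is the least closed family which contains $EZ$ whenever $E\in\Sat{\vR_m}$ is idempotent, $Z\in\Sat{\vL_{m-1}}$ and $\alpha(Z)\subseteq\alpha(E)$. The family $\Sat{\vL_m}$ is dual. Note that $\alpha$ is constant on all members of these families.

For $m\geq1$, an \emph{$\mathbf{RL}_m$-factor} of content $B$ is a product $SEWFT$ with $S,E\in\Sat{\vR_m}$ and $F,T\in\Sat{\vL_m}$, where $E$ and $F$ are idempotent of content $B$, and $S,W,T\subseteq\mu(B^*)$.
\end{definition}

The other varieties form four sequences $(\V_m)_{m\ge1}$, namely $\Si_m$, $\Piv_m$, $\vR_{m+1}\cap\vL_{m+1}$ and $\vR_m\vee\vL_m$. In the last sequence we replace the first term by the trivial variety $\mathbf 1$.

\begin{definition}\label{def:chains}
Let $\Sat{\mathbf 1}=2^M$. The families $\Sat{\Si_1}$, $\Sat{\Piv_1}$ and $\Sat{\vJ}$ are the least closed families containing, respectively,
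\begin{itemize}
\item the pair $(1,M)$,
\item the pairs $(s,\{1,s\})$ for $s\in M$,
\item the sets $SET$, where $E$ is idempotent of some content $B$ and $S,T\subseteq\mu(B^*)$.
\end{itemize}
For $m\ge2$, $\Sat{\V_m}$ is the least closed family containing all \emph{chains}
\[
(u_1,U_1)(v_1,V_1)(u_2,U_2)\cdots(v_{t-1},V_{t-1})(u_t,U_t),\qquad t\geq 1.
\]
Here $U_i$ is an $\mathbf{RL}_m$-factor, $u_i\in U_i$, $(v_i,V_i)\in\Sat{\V_{m-1}}$, and $\alpha(v)\subseteq\alpha(U_i)\cap\alpha(U_{i+1})$ for all $v\in V_i\cup\{v_i\}$.
\end{definition}

From now on, let
\[
k=2^{|M|}-1\qquad\text{and}\qquad d=(2k+2)^{|A|}.
\]
The monoid of nonempty subsets of $M$ has $k$ elements, and $d\ge2k|A|$.

\begin{theorem}[Henriksson and Kufleitner, with smaller depths]\label{thm:main}
For each of the following varieties $\V$, the family $\Sat\V$ consists exactly of the $\V$-conelikes of $M$ (the $\V$-pointlikes, if $\V$ is unordered). Here $m\ge2$.
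\begin{enumerate}[(i)]
\item $\Si_1$ and $\Piv_1$, with separator $N_{\V,n}$ whenever $2n\ge|M|$.
\item $\vJ_1$, with separator $J_A$.
\item $\vR_m$ and $\vL_m$, with separator $N_{\V,n}$ whenever $n\ge(m-1+|A|)k$.
\item $\vJ$, with separator $N_{\vJ,n}$ whenever $n\ge3d$.
\item $\vR_{m+1}\cap\vL_{m+1}$, $\vR_m\vee\vL_m$, $\Si_m$ and $\Piv_m$, with separator $N_{\V,n}$ whenever $n\ge(m+2)d$.
\end{enumerate}
\end{theorem}

\begin{remark}
The depths given in~\cite{HK21} satisfy these conditions. The Ramsey number for triangles and $c$ colours exceeds $2^c$, as one sees by colouring each pair of words in $\{0,1\}^c$ with the first place where they differ. In (i), their depth is $n=\lceil R/2\rceil-1$ with $R$ the Ramsey number for $|M|$ colours, so $2n\ge2^{|M|}-1\ge|M|$. In (iii), (iv) and (v), their depths are
\[
(m+|A|)(R-1),\qquad|A|R+R-1,\qquad(m-1+3|A|)(R-1)+|A|,
\]
with $R$ the Ramsey number for $2^{|M|}$ colours. Since $\alpha$ is onto, $|M|\ge2^{|A|}\ge2|A|$. Hence $\log_2d=(|M|+1)|A|\le\binom{|M|+1}{2}\le2^{|M|}-1$. So $R-1\ge2d\ge k$, and all three depths suffice.
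\end{remark}

\begin{remark}
We have corrected two slips in the printed statement. First, it names $\XX_{m,n}$ and $\YY_{m,n}$ for $\vR_m$ and $\vL_m$, and $\XX_{m,n}\cup\YY_{m,n}$ for both the intersection and the join. By the characterizations in that paper, these comparisons describe larger varieties. Our table follows those characterizations. Second, the content condition on chains is printed only for $v\in V_i$. For $v_i$ it then holds automatically, except in the case of $\Piv_2$, where it must be required. Otherwise $(\mu(a),\{1\})\in\Sat{\Piv_1}$ could be placed between two copies of $(1,\{1\})$, although this pair is not conelike for any alphabetic preorder.
\end{remark}

The covering problem asks, for regular languages $L,L_1,\dots,L_t$, whether $L$ is covered by finitely many languages of the class, each disjoint from some $L_i$.

\begin{corollary}
Covering, and hence separation, is decidable for all varieties in Theorem~\ref{thm:main}.
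\end{corollary}
\begin{proof}
Choose $\mu$ to recognize all the given languages and to have a content morphism. The members of a suitable cover are upward closed for a common $\V$-preorder. So if such a cover exists, no $\V$-conelike $(s,S)$ has both $s\in\mu(L)$ and $S\cap\mu(L_i)\ne\emptyset$ for all $i$. Then the cones $\up u$ of the separator, for $u\in L$, also form a suitable cover. It suffices to test this one cover, which is computable.
\end{proof}

\section{The Lowest Half Levels}\label{sec:base}

\begin{lemma}\label{lem:base}
Let $u\in K\subseteq A^*$, and consider subwords of length less than $|M|$.
\begin{enumerate}[(a)]
\item If each such subword of $u$ occurs in every $v\in K$, then $(\mu(u),\mu(K))\in\Sat{\Si_1}$.
\item If each such subword of any $v\in K$ occurs in $u$, then $(\mu(u),\mu(K))\in\Sat{\Piv_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By deleting factors between prefixes with equal images, we find in every word a subword of length less than $|M|$ with the same image. For (a), let $a_1\cdots a_t$ be such a subword of $u$, and put $s_i=\mu(a_i)$. Then $(\mu(u),\mu(K))$ arises by shrinking $(1,M)(s_1,\{s_1\})(1,M)\cdots(s_t,\{s_t\})(1,M)$. For (b), multiply the pairs $(\mu(a),\{1,\mu(a)\})$ along the letters $a$ of $u$. The second component of the product contains the images of all subwords of $u$, and so it contains $\mu(K)$.
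\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The conelikes of a stable preorder form a closed family. The empty word is least in every $\Si_1$-preorder and greatest in every $\Piv_1$-preorder. So the generating pairs, and with them all pairs of $\Sat\V$, are $\V$-conelike. Every $\V$-conelike is conelike for $N_{\V,n}\in\V$. Every conelike for $N_{\V,n}$ lies in $\Sat\V$ by Lemma~\ref{lem:base}.
\end{proof}

\section{From Saturations to Cones}\label{sec:easy}

We show that $\Sat\V$ consists of $\V$-conelikes in the remaining cases. By Lemma~\ref{lem:words}, we only need to check the generating rules against a given $\V$-preorder. We may replace this preorder by a finer $\V$-preorder. In particular, we may assume that it is alphabetic, by intersecting it with a ranker preorder.

\begin{lemma}\label{lem:soundcorner}
For $m\ge1$, the sets in $\Sat{\vR_m}$ are $\vR_m$-pointlike and those in $\Sat{\vL_m}$ are $\vL_m$-pointlike.
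\end{lemma}
\begin{proof}
A $\vJ_1$-congruence identifies words with the same alphabet, which settles $m=1$. Let $m\ge2$, let $\equiv$ be an alphabetic $\vR_m$-congruence, and consider the rule producing $EZ$. By induction on the construction, $E$ lies in the image of one $\equiv$-class. Since $E$ equals all its powers, we can take the class of an idempotent word $e$. By induction on $m$, the elements of $Z$ have representatives $z$ in a single $\equiv_\vK$-class. By Lemma~\ref{lem:da}(a), all the words $ez$ are $\equiv$-equivalent. The case of $\vL_m$ is dual.
\end{proof}

\begin{lemma}\label{lem:soundRL}
Let $m\ge1$ and let $\equiv$ be an $(\vR_{m+1}\cap\vL_{m+1})$-congruence. Every $\mathbf{RL}_m$-factor lies in the image of an idempotent $\equiv$-class.
\end{lemma}
\begin{proof}
Let $SEWFT$ have content $B$, and let $t$ be the index of $\equiv$. By Lemma~\ref{lem:soundcorner}, both $S$ and $E$ are pointlike for $\equiv_\vD$. Since $SE=SE^t$, the elements of $SE$ are represented by a set $G$ of pairwise $\equiv_\vD$-equivalent $t$-long words with alphabet $B$. Dually, we obtain a set $H$ for $FT$ and $\equiv_\vK$. Let $g,g'\in G$, $h,h'\in H$ and $w\in B^*$. The words $g,g',h,h'$ and $gh$ are idempotent by Lemma~\ref{lem:da}(c). Using (F2) twice and then Lemma~\ref{lem:da}(a) twice, we get
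\[
gwh\equiv ghgwh\equiv gh\equiv g'h\equiv g'h'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:soundchain}
In each of the four sequences, $\Sat{\V_m}$ consists of $\V_m$-conelikes.
\end{lemma}
\begin{proof}
For $m=1$, only $\vJ$ needs an argument. Its generator $SET=(SE)E\{1\}E(ET)$ is an $\mathbf{RL}_1$-factor, so Lemma~\ref{lem:soundRL} applies.

Let $m\ge2$, and let $\preceq$ be an alphabetic $\V_m$-preorder with symmetric part $\equiv$. After refining $\preceq$ if necessary, we find a $\V_{m-1}$-preorder $\sqsubseteq$ such that
\begin{equation}\label{eq:lower}
g\sqsubseteq g'\ \Rightarrow\ egf\preceq eg'f\qquad\text{for idempotent $e,f$ with }\alp(gg')\subseteq\alp(e)\cap\alp(f).
\end{equation}
\begin{itemize}
\item For $\Si_m$, pull back $\preceq_{\vK\vD}$. Its condition (iii) applies by (F2). For $\Piv_m$, reverse the orders.
\item For $\vR_{m+1}\cap\vL_{m+1}$, take the transitive closure of ${\equiv_\vK}\cup{\equiv_\vD}$, which is an $(\vL_m\cap\vR_m)$-congruence. By Lemma~\ref{lem:da}, each step preserves the alphabet of $g$ and the class of $egf$.
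\item For $\vR_m\vee\vL_m$, we may assume that $\equiv$ is the intersection of an $\vR_m$-congruence $\equiv'$ and an $\vL_m$-congruence $\equiv''$. If $m\ge3$, take ${\equiv'_\vK}\cap{\equiv''_\vD}$ and use Lemma~\ref{lem:da}(a). If $m=2$, take the universal relation. Indeed, $eg$ and $eg'$ have the same alphabet, so $eg\equiv'_\vK eg'$. Hence $eg\equiv'eeg\equiv'eeg'\equiv'eg'$, and dually $gf\equiv''g'f$.
\end{itemize}
Now consider a chain. In the unordered cases, pick any $u_i\in U_i$ and $v_i\in V_i$. By (F3) and Lemma~\ref{lem:soundRL}, there is an idempotent word $e_i$ with $\mu(e_i)=u_i$ whose class represents all of $U_i$. By induction, there is a word $g_i$ with $\mu(g_i)=v_i$ such that every element of $V_i$ has a representative $g_i'\sqsupseteq g_i$. Applying \eqref{eq:lower} to one index at a time gives
\[
e_1g_1e_2\cdots g_{t-1}e_t\preceq e_1g'_1e_2\cdots g'_{t-1}e_t.
\]
So the word on the left witnesses that the chain is $\preceq$-conelike.
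\end{proof}

\section{On Shortest Factorizations}\label{sec:fact}

We add two rankers of length zero: $\lend=\X_\varepsilon$ with value $0$, and $\rend=\Y_\varepsilon$ with value $|v|+1$. For rankers $p,q$ we abbreviate $v(p(v),q(v))$ to $v(p,q)$.

\begin{lemma}\label{lem:fact}
For every word $u$ there are a number $\ell<d$, sets $B_1,\dots,B_\ell\subseteq A$, straight $\X$-rankers $x_1,\dots,x_\ell$ and straight $\Y$-rankers $y_1,\dots,y_\ell$, of lengths between $1$ and $\ell$, with the following properties. Put $B_0=B_{\ell+1}=\emptyset$, $x_0=y_0=\lend$ and $x_{\ell+1}=y_{\ell+1}=\rend$. Then
\begin{enumerate}[(a)]
\item $u(x_i,x_{i+1})\in B_i^*$ and $u(y_i,y_{i+1})\in B_{i+1}^*$ for $0\le i\le\ell$.
\end{enumerate}
Moreover, on every word $v$ with the same subwords as $u$ up to length $3d$:
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item The rankers are defined, and $x_1\le y_1<x_2\le y_2<\dots<x_\ell\le y_\ell$.
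\item If $B_i=\emptyset$, then $x_i=y_i$. Otherwise, $v(x_i,y_i)$ is $2k$-long with alphabet $B_i$, and the letters at $x_i$ and $y_i$ lie in $B_i$.
\item $v(y_i,x_{i+1})\in B_i^*B_{i+1}^*$ for $0\le i\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{block} is a letter or a nonempty $(2k+2)$-long word. Write $u=w_1\cdots w_\ell$ with as few blocks as possible. Then $\ell+1\le(2k+2)^{|\alp(u)|}$, by induction on the alphabet. This is clear if $u$ is empty or a block. Otherwise $u$ has at most $2k+1$ arches. It then consists of at most $2k+2$ words over smaller alphabets, separated by single letters, and we add up their bounds.

Let $B_i=\emptyset$ if $w_i$ is a letter, and $B_i=\alp(w_i)$ otherwise. Every $w_i$ has a letter outside $B_{i-1}$, since otherwise $w_{i-1}w_i$ would be a block. Let $x_i$ be the first position of $w_i$ with such a letter, say $a$. All letters strictly between $x_{i-1}$ and $x_i$ lie in $B_{i-1}$. So this position is reached by the ranker $x_i=x_{i-1}\X_a$. Dually, let $y_i$ be the last position of $w_i$ with a letter outside $B_{i+1}$. It is reached from $y_{i+1}$ in one step. This gives (a).

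If $w_i$ is a product of $2k+2$ words with alphabet $B_i$, then $x_i$ lies in the first of them and $y_i$ in the last. So (b) and (c) hold on $u$. Also $u(x_i,y_{i+1})\in B_i^*B_{i+1}^*$.

To pass to $v$, we use the following observation, valid on any word:
\[
wz\overline{w'}\text{ is a subword}\iff\X_w<\Y_{w'}\text{, both defined, and $z$ is a subword between them.}
\]
Our rankers are straight and short, so they are defined on $v$. By the observation, $x_i<y_j$ holds on $v$ exactly if it holds on $u$. In that case $u(x_i,y_j)$ and $v(x_i,y_j)$ have the same subwords up to length $d$. For $1\le i,j\le\ell$, we have $x_i\le y_j$ exactly if either $x_i<y_j$, or the two rankers end with the same letter and $x_{i-1}<y_j$. So these comparisons transfer as well. This proves (b), and (c) follows since $d\ge2k$. Finally, a word lies in $B_i^*B_{i+1}^*$ exactly if all its subwords of length at most two do. So this language contains $v(x_i,y_{i+1})$, and hence its factor $v(y_i,x_{i+1})$.
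\end{proof}

The factor of $v$ from $x_i$ to $y_i$, endpoints included, is the $i$-th \emph{core} ($1\le i\le\ell$). The factor $v(y_i,x_{i+1})$ is the $i$-th \emph{gap} ($0\le i\le\ell$).

\begin{example}
For $t=2k+2$, the word $(ab)^t(ac)^tb$ has the blocks $(ab)^t$, $(ac)^t$ and $b$. The rankers $x_1,x_2,x_3$ are $\X_a,\X_{ac},\X_{acb}$, and $y_1,y_2,y_3$ are $\Y_{bcb},\Y_{bc},\Y_b$. The only nonempty gap is the $a$ just before the first $c$.
\end{example}

\section{From Cones to Saturations}\label{sec:hard}

For $\vJ$, the factorization gives the result at once.

\begin{lemma}\label{lem:J}
If all words of $K\neq\emptyset$ have the same subwords up to length $3d$, then $\mu(K)\in\Sat\vJ$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:fact} to some $u\in K$. By (d), we can distribute each gap of $v\in K$ between the adjacent cores. This gives $v=v_1\cdots v_\ell$, where $v_i$ is a fixed letter if $B_i=\emptyset$, and is $k$-long with alphabet $B_i$ otherwise. In the latter case $\mu(v_i)\in T^k$ for $T=\alpha^{-1}(B_i)$. By Lemma~\ref{lem:pigeon}, $T^k=T^tET^{k-t}$ for some $t$ and an idempotent power $E$ of $T$, so $T^k\in\Sat\vJ$. Closure under products and subsets completes the proof.
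\end{proof}

For the other levels, fix a nonempty set $K\subseteq A^*$. A \emph{window} is a pair $(p,q)$ of rankers which are defined and satisfy $p<q$ on every word of $K$. We put
\[
K(p,q)=\{v(p,q)\mid v\in K\}\qquad\text{and}\qquad\im{p,q}=\mu(K(p,q)).
\]
A set of rankers is \emph{rigid} if, on all words of $K$, the same members are defined and they satisfy the same relations $<$ and $=$. Adding $\lend$ and $\rend$ preserves rigidity.

For a window $(p,q)$ and $j\geq 1$, the set $\cX_{j,n}(p,q)$ consists of $p$, $q$ and one ranker for each $r\in R^X_j$ of length at most $n$. This ranker is $pr$ if $r$ starts with an $\X$-step, and $qr$ otherwise. Here $\lend r$ and $\rend r$ mean $r$. The set $\cY_{j,n}(p,q)$ is defined in the same way from $R^Y_j$. These rankers run on the full words and may leave the window. We use the following three observations and their duals.
\begin{enumerate}[(W1)]
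\item If $\cX_{j,n}(p,q)$ is rigid, then the words of $K(p,q)$ have the same subwords up to length $n$. Indeed, $w$ is a subword of $v(p,q)$ exactly if $p\X_w$ is defined and less than $q$ on $v$.
\item Let $(p',q')$ be a window with $p'=p\X_w$ and $q'\in\{q,p\X_{w'}\}$, where $|w|,|w'|\le t\le n$. Then $\cX_{j,n-t}(p',q')\subseteq\cX_{j,n}(p,q)$, because $\X^*R^X_j\subseteq R^X_j$.
\item For $j\ge2$ we have $\cY_{j-1,n}(p,q)\subseteq\cX_{j,n}(p,q)$, because $R^Y_{j-1}\subseteq R^X_j$.
\end{enumerate}

\begin{lemma}\label{lem:corner}
Let $j,n\ge1$, let $\cX_{j,n}(p,q)$ be rigid, and let $B$ be the common alphabet of the words in $K(p,q)$. Suppose $n\ge(j+|B|)k$. Then $\im{p,q}\in\Sat{\vR_{j+1}}$. If these words are nonempty and $k$-long, then for each $i\le k$ the images of their $i$-th arches also form a set in $\Sat{\vR_{j+1}}$. The dual statements hold for $\cY$, $\vL_{j+1}$ and co-arches.
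\end{lemma}
\begin{proof}
We prove the statement and its dual by induction on $j+|B|$. The case $B=\emptyset$ is trivial. Otherwise put $p_0=p$. As long as $i<k$ and the words of $K(p_i,q)$ have alphabet $B$, let $p_{i+1}=p_i\X_{a_{i+1}}$ be the rightmost of the rankers $p_i\X_a$ with $a\in B$. By rigidity, this process is the same on all words of $K$. It stops at some $t\le k$, and $p_i$ marks the end of the $i$-th arch.

Each window $(p_{i-1},p_i)$ has a smaller alphabet than $B$. By (W2), induction applies to it with depth $n-k$. So the image $T_i=\im{p_{i-1},p_i}\mu(a_i)$ of the $i$-th arches lies in $\Sat{\vR_{j+1}}$, and it has content $B$. For every $i\le t$,
\[
\im{p,q}\subseteq T_1\cdots T_i\,\im{p_i,q}.
\]
If $t<k$, then $(p_t,q)$ also has a smaller alphabet, and we are done by induction. If $t=k$, Lemma~\ref{lem:pigeon} gives an index $i$ and an idempotent $E\in\Sat{\vR_{j+1}}$ of content $B$ with $T_1\cdots T_i=T_1\cdots T_iE$. The set $Z=\im{p_i,q}$ lies in $\Sat{\vL_j}$. For $j=1$ this holds by (W2) and (W1), and for $j\ge2$ it holds by (W2), (W3) and induction. Hence $\im{p,q}\subseteq T_1\cdots T_i(EZ)\in\Sat{\vR_{j+1}}$.
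\end{proof}

The four sequences can now be treated together. They differ only at the bottom of the induction.

\begin{lemma}\label{lem:main}
Let $m\ge2$ and $n\ge(m+2)d$. Let $K=\up u$ be a cone of the ranker preorder of depth $n$ for $\V_m$. Then $(\mu(u),\mu(K))\in\Sat{\V_m}$.
\end{lemma}
\begin{proof}
In all four cases, the rankers of length at most $n$ in $R^X_{m-1}$ form a rigid set, because any two of them are compared in both orders. The same holds for $R^Y_{m-1}$.

Put $P_0=\{\lend\}$ and $Q_0=\{\rend\}$. For $1\le h\le m$, say that a window $(p,q)$ has \emph{height} $h$ if $p\in P_{m-h}$, $q\in Q_{m-h}$, and both have length at most $(m-h)d$. This leaves room for $(h+2)d$ further steps. We show by induction on $h$ that every such window satisfies
\[
\bigl(\mu(u(p,q)),\im{p,q}\bigr)\in\Sat{\V_h}.
\]
The lemma is the case $h=m$.

\smallskip\noindent\emph{Height one.}
For the joins there is nothing to prove. If $|w|\le3d$, then $(p\X_w,q)$ lies in $Q_m\times P_m$ and consists of rankers of length at most $n$. So for $\Si_m$, every subword of $u(p,q)$ of length at most $3d$ occurs in each word of $K(p,q)$. For $\Piv_m$ we get the opposite inclusion of subwords, and for $\vR_{m+1}\cap\vL_{m+1}$ we get both. Apply Lemma~\ref{lem:base} or Lemma~\ref{lem:J} to $K(p,q)$.

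\smallskip\noindent\emph{Factoring a window of height $h\ge2$.}
Consider $\cX_{h-1,(h+2)d}(p,q)$. Its members of the form $pr$ all match one and the same pattern with $m-1$ stars. The other members need at most $m-2$ stars, so they match that pattern too. Hence this set is rigid. Dually, $\cY_{h-1,(h+2)d}(p,q)$ is rigid.

Apply Lemma~\ref{lem:fact} to $u(p,q)$. By (W1), its conclusions hold for all words of $K(p,q)$. From now on we run $x_1,\dots,x_\ell$ from $p$ and $y_1,\dots,y_\ell$ from $q$, keeping their names, and we put $x_0=y_0=p$ and $x_{\ell+1}=y_{\ell+1}=q$. By (W2), the sets
\begin{equation}\label{eq:rigid}
\cX_{h-1,(h+1)d}(x_i,x_{i+1})\qquad\text{and}\qquad\cY_{h-1,(h+1)d}(y_i,y_{i+1})
\end{equation}
are rigid for $0\le i\le\ell$. By (W1) and Lemma~\ref{lem:fact}(a), it follows that
\begin{equation}\label{eq:alph}
K(x_i,x_{i+1})\subseteq B_i^*\qquad\text{and}\qquad K(y_i,y_{i+1})\subseteq B_{i+1}^*.
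\end{equation}

\smallskip\noindent\emph{Gaps.}
The $i$-th gap lies inside both windows of \eqref{eq:alph}, so its letters belong to $B_i\cap B_{i+1}$. In particular, it is empty unless $B_i$ and $B_{i+1}$ are both nonempty. For $1\le i<\ell$, we have $y_i\in Q_{m-h}\Y^+\subseteq P_{m-h+1}$ and $x_{i+1}\in P_{m-h}\X^+\subseteq Q_{m-h+1}$. So the window $(y_i,x_{i+1})$ has height $h-1$, and by induction its pair lies in $\Sat{\V_{h-1}}$.

\smallskip\noindent\emph{Cores.}
If $B_i=\emptyset$, the $i$-th core is a fixed letter. Otherwise, let $a,b\in B_i$ be the letters at $x_i$ and $y_i$. For $v\in K$, the word $v(x_i,y_i)$ is $2k$-long, so its first $k$ arches are disjoint from its last $k$ co-arches. By \eqref{eq:alph}, these are also the first arches of $v(x_i,x_{i+1})$ and the last co-arches of $v(y_{i-1},y_i)$. Lemma~\ref{lem:corner} applies to the sets \eqref{eq:rigid}, since $(h+1)d\ge(h-1+|A|)k$. Thus the images of the $i$-th cores lie in
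\[
\mu(a)\,T_1\cdots T_k\;\mu(B_i^*)\;T'_k\cdots T'_1\,\mu(b),
\]
where all $T_t\in\Sat{\vR_h}$ and all $T'_t\in\Sat{\vL_h}$ have content $B_i$. By Lemma~\ref{lem:pigeon}, some prefix $S=\mu(a)T_1\cdots T_t$ satisfies $S=SE$ for an idempotent $E\in\Sat{\vR_h}$ of content $B_i$. Dually, some suffix $T$ satisfies $T=FT$. Everything between $S$ and $T$ is contained in $\mu(B_i^*)$. So the images of the cores lie in the $\mathbf{RL}_h$-factor $U_i=SE\mu(B_i^*)FT$ of content $B_i$.

\smallskip\noindent\emph{Multiplying.}
Take the first components from the cores and gaps of $u$. Each maximal interval of indices with $B_i\ne\emptyset$, together with the gaps inside it, gives a chain as in Definition~\ref{def:chains}. All other cores are fixed letters and all other gaps are empty. So the pair of the window $(p,q)$ arises by shrinking a product of chains and singleton pairs. It therefore lies in $\Sat{\V_h}$.
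\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(v)]
By Lemmas~\ref{lem:soundcorner} and~\ref{lem:soundchain}, every member of $\Sat\V$ is $\V$-conelike. Every $\V$-conelike is conelike for the proposed separator, since this monoid lies in $\V$ by Proposition~\ref{prp:member} (trivially so for $J_A$). It remains to see that every conelike of the proposed separator lies in $\Sat\V$. For $\vJ_1$, this is the definition of $\Sat{\vJ_1}$. For $\vR_m$, the set $\cX_{m-1,n}(\lend,\rend)$ is rigid on every class $K$ of $\le^{\XX}_{m-1,n}$, so Lemma~\ref{lem:corner} applies. The case of $\vL_m$ is dual. The remaining cases are Lemmas~\ref{lem:J} and~\ref{lem:main}.
\end{proof}

\section{Conclusion and Outlook}

A shortest factorization into letters and long words explains the chains in the saturations of Henriksson and Kufleitner. Its cores give the $\mathbf{RL}_m$-factors, and its gaps give the members of the preceding level. The joins, the intersections and the two families of half levels share one induction, and differ only in which subwords of the innermost gaps are preserved.

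For a monoid $M$ with a content morphism, our separators have ranker depth $m\cdot2^{O(|M|\log|M|)}$. We leave open whether a depth polynomial in $m$ and $|M|$ suffices.

\end{document}
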